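# Learning sums of independent integer random variables: nearly linear time and optimal sample complexity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal S_{n,k}$ be the set of laws of $X_1+\dots+X_n$, where the $X_i$ are independent and take values in $\{0,\dots,k-1\}$. Let $N^*(n,k,\epsilon)$ be the number of samples needed to learn an unknown $P\in\mathcal S_{n,k}$ to total variation distance $\epsilon$ with probability $2/3$. The notation $\widetilde O$ hides powers of $\log(k/\epsilon)$.

**Previous results.** Daskalakis, Diakonikolas, O'Donnell, Servedio and Tan [2] gave a learner with $\mathrm{poly}(k/\epsilon)$ samples and time. Diakonikolas, Kane and Stewart [1] proved two sharper results.

* There is a learner with $O(k\log^2(k/\epsilon)/\epsilon^2)$ samples and time $\widetilde O(k^3/\epsilon^2)$.
* If $\epsilon\le 1/\mathrm{poly}(k)$ and $n=\Omega(\log(1/\epsilon))$, then $N^*=\Theta(k\sqrt{\log(1/\epsilon)}/\epsilon^2)$. Their learner attaining this bound takes time exponential in $k$. For $k=2$ they attain it in linear time.

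To my knowledge these are still the best bounds. Later work treats testing [3] and other families of summands [4, 5].

**New results.** We improve both statements.

**Theorem 1.** For all $n\ge1$, $k\ge2$ and $0<\epsilon\le1/10$, the class $\mathcal S_{n,k}$ can be learned in time $\widetilde O(k/\epsilon^2)$ from
$$O\!\left(\frac{k}{\epsilon^2}\sqrt{\min\{n,\log(k/\epsilon)\}}\right)\ \text{ samples.}$$

**Theorem 2.** For all $n\ge1$, $k\ge2$ and $0<\epsilon\le1/10$, with absolute implied constants,
$$N^*(n,k,\epsilon)=\Theta\!\left(\frac{k}{\epsilon^2}\sqrt{\min\{n,\log(1/\epsilon)\}}\right).$$

The running time in Theorem 1 is optimal up to logarithmic factors. Its sample size is optimal up to a constant whenever $\epsilon\le k^{-c}$ for a fixed $c>0$. So throughout the range where [1] needs exponential time for sample optimality, nearly linear time suffices. Theorem 2 removes all relations between the parameters. For $\epsilon=k^{-o(1)}$ its estimator is not efficient, and I leave open whether it can be made so.

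As in [1], the output in Theorem 1 is a real function $H$ on an interval, with sum 1 and $\frac12\|H-P\|_1\le\epsilon$. It is given by its $\widetilde O(k)$ nonzero discrete Fourier coefficients, and [1, §2.3] converts this format into a sampler. Time is measured on a randomized word RAM with $\Theta(\log(nk/\epsilon))$-bit words.

**Ideas and credit.** From [1] we take the Fourier approach, the decay bound in Lemma 3(a), smooth cutoffs, and the plan of proving a lower bound by finding a ball inside $\mathcal S_{n,k}$. We add three things.

1. Each significant frequency is likely to be close to a multiple of $1/J$, for a single random modulus $J\le k$. Good moduli can be found in nearly linear time (§§2–4).
2. Splitting the sum in two gives an $O(k)$-bit approximation of the Fourier tail (§5).
3. The ball in the lower bound has a radius independent of $k$, in a suitable norm (§6).

We also use the kernel comparisons of Goldenshluger and Lepski [6], multilevel Monte Carlo [7], Bernstein's batch trial division [8], isolation and bit tests from sparse Fourier transforms [9], block thresholding [10], and Maurey's sampling argument [11].

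## 2. Preliminaries

Put $\Lambda=\ln(k/\epsilon)$, $L=\ln(1/\epsilon)$, $e(t)=e^{2\pi\mathrm it}$ and $\hat f(\xi)=\sum_xf(x)e(x\xi)$. Let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Let $G_\ell=\frac1\ell\mathbb Z/\mathbb Z$ and $\mathcal J=\mathbb Z\cap(k/2,k]$. The symbols $\lesssim$ and $\asymp$ hide absolute constants. We write $Z$ for the empirical distribution of $N$ samples.

For the upper bounds it suffices to obtain $\ell_1$ error $O(\epsilon)$ when $\epsilon$ is below an absolute constant. Thus $L$ and $\Lambda$ may be assumed large. An event is *likely* if it has probability at least $0.99$. Each proof intersects fewer than 30 likely events, including those that bound error and time by Markov's inequality. A complex-valued $H$ is acceptable, since taking real parts and resetting $\hat H(0)=1$ at most doubles the error.

Multiplication by $j$ is $\gcd(j,\ell)$-to-one on $G_\ell$. Therefore
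$$|\{\xi\in G_\ell:\|j\xi\|\le t\}|\le\gcd(j,\ell)+2t\ell.\tag{1}$$

### 2.1 Location and scale

Let $X\sim P$ have variance $\sigma^2\le nk^2$. Its fourth central moment is at most $3\sigma^4+k^2\sigma^2$. By Chebyshev's inequality, $O(1)$ samples likely give the mean within $\sigma/10$ and the variance within $(\sigma^2+k^2)/10$. After an integer translation, we may therefore assume that we know an integer $s$ with
$$\sigma+k\le s\le3(\sigma+k),\qquad |\mathbb EX|\le s,\qquad \mathbb EX^4\lesssim s^4.$$
Cauchy–Schwarz with weight $1+x^2/s^2$ gives
$$\mathbb E\|Z-P\|_1\le N^{-1/2}\sum_x\sqrt{P(x)}\lesssim\sqrt{s/N}.\tag{2}$$
So $O(s/\epsilon^2)=O(k\sqrt n/\epsilon^2)$ samples always suffice. We may assume $s\ge12k$, and then $\sigma\le s\le4\sigma$.

### 2.2 A random modulus

Let $X_i'$ be an independent copy of $X_i$. Define
$$\psi_i(\xi)=\mathbb E\|(X_i-X_i')\xi\|^2,\qquad \psi(\xi)=\sum_i\psi_i(\xi)=\sum_{j=1}^{k-1}v_j\|j\xi\|^2,$$
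where $v_j=\sum_i\Pr[|X_i-X_i'|=j]$. Note that $\sum_jv_jj^2=2\sigma^2$.

**Lemma 3.**

(a) $|\hat P|\le e^{-4\psi}$. The function $\sqrt\psi$ is $\sqrt2\sigma$-Lipschitz, and $\psi(\xi)=2\sigma^2\xi^2$ for $|\xi|\le1/(2k)$.

(b) There is a random $J\in\mathcal J$ with $\mathbb E\|J\xi\|^2\le8(k/s)^2\psi(\xi)$ for every $\xi$.

(c) For $\ell\ge s$ and $t\ge1$, at most $O(k\sqrt t\,\ell/s)$ points of $G_\ell$ have $\psi\le t$. Moreover $\sum_{G_\ell}e^{-\psi}\lesssim k\ell/s$ and $\int_0^1e^{-\psi}\lesssim k/s$.

*Proof.* (a) Since $\cos2\pi t\le1-8\|t\|^2$,
$$|\mathbb E\,e(X_i\xi)|^2\le1-8\psi_i(\xi).\tag{3}$$
Multiplying over $i$ gives the first claim. By Minkowski's inequality $\sqrt\psi$ is subadditive. Also $\psi(\xi)\le2\sigma^2\xi^2$, with equality for $|\xi|\le1/(2k)$.

(b) Choose $j$ with probability $v_jj^2/(2\sigma^2)$ and set $J=j\lfloor k/j\rfloor$. Then $\|J\xi\|\le(k/j)\|j\xi\|$, so $\mathbb E\|J\xi\|^2\le k^2\psi(\xi)/(2\sigma^2)$.

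(c) If $\psi(\xi)\le t$, then $\|J\xi\|\le4k\sqrt t/s$ with probability at least $1/2$. Averaging (1) over $J$ gives the count. Sum over integer levels of $\psi$, and then let $\ell\to\infty$. ∎

### 2.3 A linear estimator

Fix an integer $M\ge s$, and put $m=M/s$, $G=G_M$ and $\xi^+=\xi+1/M$. The *energy* of $F:G\to\mathbb C$ is
$$\mathcal E_F(\xi)=m^{-1}|F(\xi)|^2+m|F(\xi^+)-F(\xi)|^2.$$
For this and other nonnegative functions, the value on a set means the sum over that set. The *noise* is $\mathcal N=\mathcal E_{\hat Z-\hat P}$.

Put $\omega(x)=1+m^2|e(x/M)-1|^2\lesssim1+x^2/s^2$. Then $\mathbb E\,\omega(X)^2\lesssim1$, and
$$\mathbb E\,\mathcal N(\xi)\le\mathbb E\,\omega(X)/(mN)\lesssim1/(mN).\tag{4}$$

**Lemma 4.** Suppose $\Pr[|X|\ge M/2]\le\epsilon$. Fix $S\subseteq G$ and $F_0:G\to\mathbb C$. Let $\chi(\xi)=\max\{0,1-s\operatorname{dist}(\xi,S)\}$, and let $S^+$ be the set of grid points within $2/s$ of $S$. Define $H$ on $\mathbb Z\cap(-M/2,M/2]$ by $\hat H=\chi\hat Z+(1-\chi)F_0$ on $G$. Then
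$$\mathbb E\|H-P\|_1^2\lesssim\epsilon^2+\frac{|S^+|}{mN}+\min\Big\{\mathcal E_{\hat P-F_0}(G\setminus S),\ m\sum_{G\setminus S}|\hat P-F_0|^2\Big\}.$$

*Proof.* On this interval $\omega(x)\ge1+x^2/s^2$. For $f$ supported there, Cauchy–Schwarz and Parseval give
$$\|f\|_1^2\lesssim s\sum_x\omega(x)|f(x)|^2=\mathcal E_{\hat f}(G).$$
Reducing $P$ modulo $M$ changes it by at most $2\epsilon$ and preserves $\hat P$ on $G$. So it suffices to bound the energy of
$$\hat H-\hat P=\chi(\hat Z-\hat P)-(1-\chi)(\hat P-F_0).$$
Since $|\chi(\xi^+)-\chi(\xi)|\le1/m$, multiplication by $\chi$ or $1-\chi$ increases the energy at any point by a factor of at most 3. The first term has no energy outside $S^+$, so (4) bounds its contribution.

Let $F=\hat P-F_0$. At $\xi\in S$, the energy of $(1-\chi)F$ is zero if $\xi^+\in S$, and at most $\mathcal E_F(\xi^+)$ otherwise. Its total energy is thus at most $4\mathcal E_F(G\setminus S)$. It is also at most $5m\sum_G|(1-\chi)F|^2$. ∎

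### 2.4 Setup for Theorem 1

Bernstein's inequality gives $\Pr[|X|\ge5s\Lambda]\le\epsilon$, and we will take $M\in[10s\Lambda,20s\Lambda]$. If $n\le\Lambda$ or $s\le12k\sqrt\Lambda$, use (2): reduce $Z$ modulo $M$ and apply an FFT. Otherwise put
$$N=\lceil k\sqrt\Lambda/\epsilon^2\rceil,\qquad\beta=12k\sqrt\Lambda/s,\qquad A=\{\xi:\psi(\xi)\le4\Lambda\}.$$
By Lemma 3(b),
$$\mathbb E\|J\xi\|^2\le\beta^2/4\quad\text{and}\quad\Pr[\|J\xi\|\le\beta]\ge3/4\qquad(\xi\in A).\tag{5}$$

We use the nonuniform FFT [12]. For $B\le e^{O(\Lambda)}$, it computes all the sums $\sum_{a\le N}c_ae(bt_a)$, $0\le b<B$, within $e^{-100\Lambda}\sum|c_a|$ in time $\widetilde O(N+B)$. (Round the $t_a$ to a grid of size $\Theta(B)$, Taylor-expand the remainders, and use one FFT for each of $O(\Lambda)$ powers.)

In particular, we can evaluate $\hat Z$ on an arithmetic progression of length $\widetilde O(k)$ in time $\widetilde O(N)$. If $\gcd(j,M)=1$, then $\{\xi\in G:\|j\xi\|\le t\}$ is an arithmetic progression in $G$.

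Phases are reduced modulo 1 by integer arithmetic, and real numbers are kept to $O(\Lambda)$ significant bits. The resulting errors are far below the tolerances used, and we omit them.

## 3. Theorem 1 for $s>k^2\Lambda^2$

Here one modulus suffices, and the task is to find it quickly.

**Lemma 5.** Some $q\in\mathcal J$ satisfies $\|q\xi\|\le2\beta$ for all $\xi\in A$.

*Proof.* We have $k\beta\le1/\Lambda$. By (5), each $\xi\in A$ is within $2\beta/k$ of a reduced fraction with denominator $b\le k$. If $b\nmid J$, then $\|J\xi\|\ge1/k-2\beta\ge1/(2k)$. Hence $\Pr[b\nmid J]\le k^2\beta^2\le\Lambda^{-2}$.

If the least common multiple of all these denominators exceeded $k$, the same would hold for at most $1+\log_2k$ of them. But these all divide $J\le k$ with positive probability. So the least common multiple is at most $k$. Let $q$ be a multiple of it in $\mathcal J$. ∎

### 3.1 Kernels

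With $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$, define
$$V(y)=8\beta\operatorname{sinc}(8\beta y)\operatorname{sinc}^2(2\beta y)\qquad(y\in\mathbb Z).$$
Then $\hat V$ is the indicator of $[-4\beta,4\beta]$ convolved with a probability density on $[-2\beta,2\beta]$. So $0\le\hat V\le1$, with $\hat V=1$ on $[-2\beta,2\beta]$ and $\hat V=0$ outside $[-6\beta,6\beta]$. Also $|V(y)|\lesssim\beta(1+\beta|y|)^{-3}$.

For $j\in\mathcal J$ set $K_j(jy)=V(y)$, and $K_j=0$ off $j\mathbb Z$. Then $\hat K_j(\xi)=\hat V(j\xi)$ and $\|K_j\|_1\lesssim1$. Let $\delta(j)=\|P-K_j*P\|_1$.

For $f=P-K_q*P$, Lemmas 3 and 5 give $\|f\|_2^2\lesssim e^{-28\Lambda}k/s$. Moreover $\sum|xf(x)|\lesssim s+k/\beta\lesssim s$. Splitting the sum at $|x|=s/\epsilon$ gives
$$\delta(q)\lesssim\sqrt{s/\epsilon}\,\|f\|_2+\epsilon\lesssim\epsilon.\tag{6}$$

For $a\ge1$, let $\pi_a$ be the law obtained by rounding a variable of density $a/(2(a+|t|)^2)$ to the nearest integer. It is unimodal and easy to sample, and $\pi_a(x)\asymp a^{-1}(1+|x|/a)^{-2}$. Since $k/s\le\beta$,
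$$\sum_r\frac{K_j(r-x)^2}{\pi_s(r)}\lesssim s\sum_yV(y)^2\Big(1+\frac{x^2}{s^2}+\beta^2y^2\Big)\lesssim k\sqrt\Lambda\Big(1+\frac{x^2}{s^2}\Big).\tag{7}$$
Using $\|f\|_1^2\le\sum f^2/\pi_s$, we get $\mathbb E\|K_j*(Z-P)\|_1^2\lesssim\epsilon^2$.

Changing one sample changes $\|K_j*(Z-P)\|_1$ by $O(1/N)$. By McDiarmid's inequality, it exceeds its mean by $\epsilon$ with probability $e^{-\Omega(k\sqrt\Lambda)}$. It is therefore likely that
$$\max_{j\in\mathcal J}\|K_j*(Z-P)\|_1\lesssim\epsilon\qquad\text{and}\qquad\sum_xx^2Z(x)\lesssim s^2.\tag{8}$$
Fix such a sample, and define
$$D(i,j)=\|K_j*Z-K_i*K_j*Z\|_1.$$
The triangle inequality, (6) and (8) give
$$D(i,j)\lesssim\delta(i)+\epsilon,\qquad\delta(i)\le D(i,q)+O(\epsilon).\tag{9}$$

### 3.2 Comparing one modulus with all others

**Lemma 6.** Given $i\in\mathcal J$, we can estimate $D(i,j)$ and $D(j,i)$ for all $j\in\mathcal J$ within $\epsilon$, with failure probability at most $e^{-\Lambda}$, in expected time $\widetilde O(N)$.

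*Proof.* Draw $R\sim\pi_s$, $U\sim Z$ and $Y\sim\pi_{1/\beta}$ independently. Let $w=V/\pi_{1/\beta}$, so that $|w(y)|\lesssim(1+\beta|y|)^{-1}$. For $l\in\{j,i\}$ put
$$f=\frac{K_l(R-U)-w(Y)K_j(R-U-iY)}{\pi_s(R)}.$$
Then $\mathbb E\,|\mathbb E[f\mid R]|$ equals $D(i,j)$ for $l=j$ and $D(j,i)$ for $l=i$. By (7) and (8), $\mathbb Ef^2\le W$ for some $W\lesssim k\sqrt\Lambda$.

*One modulus.* Let $\Phi_t$ be the absolute value of the mean of $2^t$ copies of $f$ that share $R$ and have independent $(U,Y)$. Its $L^2$ distance from $|\mathbb E[f\mid R]|$ is at most $\sqrt{W/2^t}$. With a shared $R$ and $\Phi_{-1}=0$, it follows that
$$\mathbb E(\Phi_t-\Phi_{t-1})^2\le6W/2^t.$$
Take $2^h\asymp\Lambda^2N$. For each $0\le t\le h$, average $2^{h-t}$ independent copies of $\Phi_t-\Phi_{t-1}$, and add these averages. The expectations telescope, so the mean squared error is at most $(6h+7)W/2^h\lesssim\epsilon^2/\Lambda$. The median of $O(\Lambda)$ repetitions is within $\epsilon$ except with probability $e^{-3\Lambda}$.

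*All moduli.* Use the same draws for every $j$. They produce $\widetilde O(N)$ integers of the forms $R-U$ and $R-U-iY$. Except with probability $e^{-3\Lambda}$, each of these occupies $O(1)$ words.

A term involving $K_j$ vanishes unless $j$ divides its argument. By unimodality of $\pi_s$, each argument is divisible by a given $d\le k$ with probability $O(1/d)$. So the expected number of pairs (argument, divisor at most $k$) is $\widetilde O(N)$. Given these pairs, compute the estimator once with the $K_j$ terms omitted. Then, for each $j$, update only the inner means that are affected.

The pairs are found by batch trial division [8], treating zero arguments separately. Build a product tree of the arguments, and give its root the list of primes up to $k$. At each node, use a remainder tree to keep the primes that divide the node's product, and pass them to its children. At any depth, the total length of the retained lists is at most the number of pairs. Multiplication and division of $t$-word integers take $t\log^{O(1)}t$ word operations, so the expected cost is $\widetilde O(N)$. Finally, enumerate the divisors up to $k$ at each leaf from its primes. ∎

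### 3.3 Selecting a modulus

Start with all of $\mathcal J$ alive. In each round choose a uniformly random live pivot $i$, and obtain estimates $\tilde D$ from Lemma 6. Keep alive only those live $j\ne i$ with
$$\tilde D(i,j)>\tilde D(j,i)+2\epsilon.$$
When the estimates are accurate, every survivor satisfies $D(i,j)>D(j,i)$. This relation holds for at most half of the ordered pairs, so the expected number of live moduli at least halves. It is thus likely that all estimates are accurate and that nothing is alive after $\lceil\log_2k\rceil+10$ rounds.

In the round that removes $q$, we have $D(i,q)\le D(q,i)+4\epsilon\lesssim\epsilon$. By (9), this pivot satisfies $\max_jD(i,j)\lesssim\epsilon$.

Select the pivot $i$ that minimizes $\max_{j\in\mathcal J}\tilde D(i,j)$. It satisfies $D(i,q)\lesssim\epsilon$, so (8) and (9) give $\|K_i*Z-P\|_1\lesssim\epsilon$.

Choose $M\equiv1\pmod i$ and output $K_i*Z$ reduced modulo $M$. Its transform $\hat V(i\xi)\hat Z(\xi)$ is supported on a progression of $O(\beta M)=\widetilde O(k)$ points. It is computed in time $\widetilde O(N)$, which completes this case.

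## 4. Theorem 1 for $12k\sqrt\Lambda<s\le k^2\Lambda^2$

Choose $M$ prime. Random trials with trial division find one in expected time $\widetilde O(k)$. In this section $A$ means $A\cap G$. Since $m\asymp\Lambda$, Lemma 3 gives
$$|A|\le k\Lambda^2,\qquad|\hat P|\le e^{-16\Lambda}\text{ off }A,\qquad\mathcal E_{\hat P}(G\setminus A)\le\epsilon^2/k.\tag{10}$$
The last bound uses $\psi(\xi^+)\ge3\Lambda$ for $\xi\notin A$, and $M\le20k^2\Lambda^3$.

For $j\in\mathcal J$ define the *comb* $C_j=\{\xi\in G:\|j\xi\|\le\beta\}$. Define $C_j'$ likewise with $2\beta$ in place of $\beta$. Each is a union of $j$ arcs of $O(m\sqrt\Lambda)$ grid points, centred at the multiples of $1/j$.

**Proposition 7.** If $s>k\Lambda^{10}$, then from $N$ samples and in time $\widetilde O(N)$ we can likely find a union $T$ of $O(\Lambda)$ sets $C_j'$ with $\mathcal E_{\hat P}(G\setminus T)\lesssim\epsilon^2$.

We first bound the noise, then deduce the theorem, and then prove the proposition.

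### 4.1 Noise bounds

Let $\nu(U)=m^{-1}\sum_{\xi\in U}|\hat P(\xi)|$. By Lemma 3, $\nu(G)\lesssim k$.

**Lemma 8.** If $U\subseteq G$, $|U|\le am$ and $1\le t\le2\Lambda$, then with probability at least $1-e^{-t}$,
$$\mathcal N(U)\lesssim\big(a+t\sqrt{a\,\nu(U-U)}\big)/N.$$

*Proof.* We use Talagrand's inequality in the following form [13]. Let $\bar Y$ be the mean of $N$ independent copies of a centred random vector $Y$. Suppose $\|Y\|_2\le b$ and $\mathbb E|\langle Y,g\rangle|^2\le v$ for all unit vectors $g$. Then with probability at least $1-e^{-t}$,
$$\|\bar Y\|_2\lesssim\mathbb E\|\bar Y\|_2+\sqrt{vt/N}+bt/N.$$
Apply it to $Y=\Phi(X)-\mathbb E\Phi(X)$, where
$$\Phi(x)=m^{-1/2}\,(e(x\xi))_{\xi\in U}\otimes\big(1,\ m(e(x/M)-1)\big).$$
Then $\|\bar Y\|_2^2=\mathcal N(U)$, which has mean $O(a/N)$ by (4). We may take $b^2\lesssim am^2$, so $(bt/N)^2\lesssim a/N$.

For a unit vector $g=(g_1,g_2)$ we have $|\langle\Phi(x),g\rangle|^2\le\omega(x)\Gamma(x)$, where
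$$\Gamma(x)=\frac1m\sum_{r=1,2}\Big|\sum_{\xi\in U}\overline{g_r(\xi)}e(x\xi)\Big|^2\le a.$$
Schur's test for the matrix $(\hat P(\xi-\xi'))_{\xi,\xi'\in U}$ gives $\mathbb E\Gamma(X)\le\nu(U-U)$. Hence we may take $v\lesssim\sqrt{a\,\nu(U-U)}$, because $\mathbb E[\omega\Gamma]\le(\mathbb E\omega^2\,\mathbb E\Gamma^2)^{1/2}$. ∎

**Lemma 9.** If $s>k\Lambda^{10}$, then $\max_j\mathcal N(C_j)\lesssim\epsilon^2$ with probability tending to 1 as $\Lambda\to\infty$.

*Proof.* Call $j$ *exceptional* if $\nu(C_j')>k/\Lambda^2$. We show that there are at most $\Lambda^{21}$ exceptional moduli.

A point of $C_j'\cap C_{j'}'$ lies within $2\beta/j$ of some $a/j$ with $\|j'a/j\|\le6\beta$. By (1),
$$\nu(C_j'\cap C_{j'}')\lesssim\sqrt\Lambda\,(\gcd(j,j')+\beta k).$$
If $\gcd(j,j')\le k\Lambda^{-9}$, the left side is therefore at most $k\Lambda^{-8}$. Suppose $\lceil\Lambda^3\rceil$ exceptional moduli had all pairwise gcds this small. Inclusion–exclusion would give $\nu(G)\ge k\Lambda-k$, a contradiction.

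For a fixed $j$, at most $\Lambda^{18}$ values of $j'$ have a larger gcd, since $j'/j$ is then a ratio of positive integers below $\Lambda^9$. Taking a maximal family with small pairwise gcds proves the count.

Now apply Lemma 8 with $a\asymp k\sqrt\Lambda$, noting that $C_j-C_j\subseteq C_j'$. Use $t=\Lambda^{1/4}$ for exceptional $j$ and $t=2\Lambda$ for the others. In both cases the bound is $O(\epsilon^2)$. The total failure probability is at most $\Lambda^{21}e^{-\Lambda^{1/4}}+ke^{-2\Lambda}$. ∎

### 4.2 From Proposition 7 to Theorem 1

If $s\le k\Lambda^{10}$, take $T=G$, which has $\widetilde O(k)$ points. Otherwise take $T$ from Proposition 7.

Partition $G$ into arcs, called *blocks*, with between $m\sqrt\Lambda$ and $3m\sqrt\Lambda$ points each. Only $k\Lambda^{O(1)}$ blocks meet $T$. On a block meeting $A$ we have $\psi\lesssim\Lambda$, by the Lipschitz bound. So only $O(k)$ blocks meet $A$, by Lemma 3(c).

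Differences within a block $I$ are at most $1/(4k)$. Lemma 3(a) therefore gives
$$\nu(I-I)\le m^{-1}\sum_{l\in\mathbb Z}e^{-l^2/(2m^2)}\lesssim1.$$
By Lemma 8, $\Pr[\mathcal N(I)>\tau]\le e^{-\Lambda^{1/4}}$, where $\tau=C\epsilon^2/k$ and $C\ge1$ is an absolute constant.

Draw $N$ fresh samples. Retain the blocks $I$ that meet $T$ and satisfy $\mathcal E_{\hat Z}(I)>5\tau$. Let $S$ be their union.

By (10), a block disjoint from $A$ is retained only if $\mathcal N(I)>\tau$. The expected number of retained blocks is thus $O(k)+k\Lambda^{O(1)}e^{-\Lambda^{1/4}}=O(k)$. Hence $\mathbb E|S^+|\lesssim mk\sqrt\Lambda$.

A tested but discarded block satisfies $\mathcal E_{\hat P}(I)\le10\tau+2\mathcal N(I)$. Sum this over the $O(k)$ blocks meeting $A$. With (4), (10) and the property of $T$, this gives $\mathbb E\,\mathcal E_{\hat P}(G\setminus S)\lesssim\epsilon^2$.

Lemma 4, with $F_0=0$ and $N$ further samples, now gives error $O(\epsilon)$. When $T$ comes from Proposition 7, all frequencies used lie in $O(\Lambda)$ progressions $\{\|j\xi\|\le3\beta\}$. In either case the time is $\widetilde O(N)$.

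### 4.3 Proof of Proposition 7: large coefficients

For each *level* $\rho\in\{1,2,4,\dots\}$ with $\rho\le k$, put $\theta_\rho=\Lambda^2\sqrt{\rho/N}$. We will find a union $T_1$ of $O(\Lambda)$ combs such that
$$\sum_{\xi\notin T_1,\ |\hat P(\xi)|>4\theta_1}|\hat P(\xi)|^2\le\epsilon^2/m.\tag{11}$$
We do this by listing some of the large coefficients at random and covering the list. All failure probabilities in §§4.3–4.4 tend to zero as $\Lambda\to\infty$.

**A trial at level $\rho$.** Let $R$ be the largest power of two not exceeding $\min\{\rho,M/(2k\Lambda^2)\}$, and let $B=\lceil\rho M/(kR)\rceil$. Then
$$B\le M,\qquad B\lesssim M/k+\rho\Lambda^2=\widetilde O(k),\qquad\rho/k\le BR/M\le2\rho/k.$$
Choose $\xi_0,\xi_1,\xi_2\in G$ and $\varphi\in[0,1)$ independently and uniformly. The points
$$\xi_{b,c}=\xi_0+b\xi_1+c\xi_2\qquad(0\le b<B,\ 0\le c<R)$$
are uniform and pairwise independent, because $M$ is prime. Those with a given $b$ form *bucket* $b$.

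Let $W$ range over the full set $\{0,\dots,R-1\}$ and, for each bit position, its subset with that bit equal to 1. There are at most $2\Lambda$ such sets. Each $D_W(t)=\sum_{c\in W}e(ct)$ is a product of $\log_2R$ explicit factors. So the nonuniform FFT computes, in time $\widetilde O(N)$, all the numbers
$$u_{b,W}=\sum_{c\in W}e(c\varphi)\hat Z(\xi_{b,c})=\sum_xZ(x)\,e(x\xi_0)\,D_W(\varphi+x\xi_2)\,e(bx\xi_1).$$

Call $b$ *active* if $|u_{b,W}|>2\theta_\rho$ for the full set $W$. Abandon the trial if more than $\rho\Lambda^{10}$ buckets are active. Otherwise do the following for each active $b$.

1. Form $c$ by setting a bit to 1 exactly when the corresponding $|u_{b,W}|$ exceeds $2\theta_\rho$.
2. Estimate $\hat P(\xi_{b,c})$ from the first $\lceil N/\rho\rceil$ samples.
3. Add $\xi_{b,c}$ to a list $\mathcal L$ if the estimate has modulus above $2\theta_\rho$.

A trial takes time $\widetilde O(N)$. Run $\lceil\Lambda^{12}\rceil$ trials at each level, with independent coins and the same sample.

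**Accuracy.** By Hoeffding's inequality and a union bound, the estimates of step 2 are within $\theta_\rho/2$ for all levels and all $\xi\in G$. Hence $\mathcal L\subseteq A$.

Call a trial *calm* if $\mathbb E_X|D_W(\varphi+X\xi_2)|^2\le4\Lambda R$ for all $W$. We have $\int_0^1|D_W|^2\le R$. So, conditionally on $\xi_0,\xi_1,\xi_2$, a trial is calm with probability at least $1/2$.

In a calm trial, Bernstein's inequality and $|D_W|\le R\le\rho$ show that $u_{b,W}$ is within $\theta_\rho$ of its expectation over the sample, except with probability $e^{-\Omega(\Lambda^2)}$. Assume this holds for all $b$, $W$ and calm trials. Points outside $A$ contribute at most $Re^{-16\Lambda}<\theta_\rho/2$ to that expectation. Thus in a calm trial:

* A bucket with no point in $A$ is inactive.
* If exactly one index in a bucket gives a point $\xi\in A$, and $|\hat P(\xi)|>4\theta_\rho$, then $\xi$ is listed unless the trial is abandoned.

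**Every small cover of the list works.** Fix a union $T_1$ of at most $\Lambda^2$ combs that violates (11). Let $F_\rho=\{\xi\notin T_1:|\hat P(\xi)|>4\theta_\rho\}\subseteq A$.

Some level satisfies $\rho|F_\rho|\ge k\Lambda^{-7}$. Otherwise the top level's set would be empty, and the sum in (11) would be at most
$$\sum_\rho32\,\theta_\rho^2|F_\rho|\le64\Lambda^{-2}k/N\le\epsilon^2/m.$$

Consider a trial at this level. The number of indices with $\xi_{b,c}\in F_\rho$ has mean $\lambda\ge\Lambda^{-7}$ and second moment at most $\lambda+\lambda^2$. Let $Y$ count those among them whose bucket has no other index landing in $A$. Since $R|A|/M\le1/2$, pairwise independence gives $\mathbb EY\ge\lambda/2$. Therefore
$$\Pr[Y>0]\ge\frac{\lambda}{4(1+\lambda)}\ge\Lambda^{-7}/8.$$
The number of indices landing in $A$ has mean at most $2\rho\Lambda^2$. It exceeds $\rho\Lambda^{10}$ with probability at most $2\Lambda^{-8}$.

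So with probability at least $\Lambda^{-8}$ the trial is calm, has $Y>0$, and has at most $\rho\Lambda^{10}$ indices landing in $A$. This event depends only on the trial's coins. Given the accuracy events, it puts a point outside $T_1$ into $\mathcal L$.

The probability that the event occurs in no trial is at most $e^{-\Lambda^4}$. There are at most $e^{\Lambda^3}$ choices of $T_1$. By a union bound, every union of at most $\Lambda^2$ combs that contains $\mathcal L$ satisfies (11).

**Covering the list.** By (5), some comb contains $3/4$ of any given subset of $\mathcal L$. Test all $j\in\mathcal J$ on $O(\Lambda)$ random uncovered elements and take the best. By Hoeffding's inequality, it covers half of the uncovered elements except with probability $e^{-\Lambda}$. Since $|\mathcal L|=\widetilde O(k)$, we obtain $T_1$ after $O(\Lambda)$ rounds, in time $\widetilde O(k)$.

### 4.4 Proof of Proposition 7: small coefficients

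Put $\kappa=80m\theta_1^2\le\Lambda^5\epsilon^2/k$. Define pointwise $g=\min\{\mathcal E_{\hat P},\kappa\}$ and $\tilde g=\min\{\mathcal E_{\hat Z},\kappa\}$. Each is at most twice the other plus $2\mathcal N$. By Lemma 9, every subset $U$ of every comb satisfies
$$g(U)\le2\tilde g(U)+O(\epsilon^2),\qquad\tilde g(U)\le2g(U)+O(\epsilon^2).\tag{12}$$

Start with $T_2=\emptyset$ and perform $\lceil\Lambda\rceil$ rounds. In each round, estimate $\tilde g(C_j\setminus T_2)$ within $\epsilon^2$ for all $j$. Then add the comb with the largest estimate to $T_2$.

To obtain the estimates, choose a uniformly random arc $I$ of $\lceil M/k\rceil=\widetilde O(k)$ grid points and evaluate $\tilde g$ on it. The arc meets each comb in at most $\Lambda^2$ points. Thus
$$(M/|I|)\,\tilde g\big(I\cap(C_j\setminus T_2)\big)$$
is an unbiased estimate lying in $[0,\Lambda^7\epsilon^2]$. It is computed for all $j$ in time $\widetilde O(N)$. By Hoeffding's inequality, averaging over $\lceil\Lambda^{16}\rceil$ fresh arcs gives the required accuracy, with failure probability at most $2ke^{-2\Lambda^2}$.

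Let $\Delta=g(G\setminus T_2)$. Initially $\Delta\le2\Lambda^7\epsilon^2$, by (10). By (5) and (10), some comb would decrease $\Delta$ by at least $\frac34\Delta-\epsilon^2$. By (12), the chosen comb decreases it by at least $\frac3{16}\Delta-O(\epsilon^2)$. So at the end $\Delta\lesssim\epsilon^2$.

Let $T$ be the union of the $C_j'$ over all moduli used in $T_1$ and $T_2$. Points outside $T$ with $\mathcal E_{\hat P}\le\kappa$ contribute at most $\Delta$ to $\mathcal E_{\hat P}(G\setminus T)$. For any other $\xi\notin T$, both $\xi$ and $\xi^+$ lie outside $T_1$, and
$$\kappa<\mathcal E_{\hat P}(\xi)\le5m\max\{|\hat P(\xi)|,|\hat P(\xi^+)|\}^2.$$
The maximum therefore exceeds $4\theta_1$. By (11), these points contribute at most $10\epsilon^2$. This proves Proposition 7 and Theorem 1. ∎

## 5. The upper bound in Theorem 2

By (2), it remains to show that $O(k\sqrt L/\epsilon^2)$ samples suffice when $s\ge12k$. If $k<\epsilon^{-8}$, then $\Lambda\le9L$ and Theorem 1 applies. So assume $k\ge\epsilon^{-8}$. Take $m=\lceil1/\epsilon\rceil$ and $M=ms$. Chebyshev's inequality gives the tail hypothesis of Lemma 4.

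We can afford to estimate $\hat P$ where $\psi\lesssim L$. Simply discarding the rest would leave an error bound of $k\epsilon^{O(1)}$, which is too large. We approximate that part by a function with a short description.

A *cell* is a set $G\cap[\zeta,\zeta+1/s)$ with $\zeta\in G_s$.

**Proposition 10.** There is a family of $e^{O(k\sqrt L)}$ pairs $(S,F_0)$, depending only on $k,s,\epsilon$, in which each $S$ is a union of $O(k\sqrt L)$ cells. For every $P$ as above, some pair satisfies
$$m\sum_{G\setminus S}|\hat P-F_0|^2\lesssim\epsilon^2.$$

*Proof.* We construct a random pair from $P$. Take $J$ from Lemma 3(b) and put $d(\xi)=(s/k)\|J\xi\|$, so that $\mathbb E\,d(\xi)^2\le8\psi(\xi)$. Let $u_*$ be the largest power of two not exceeding $k^{1/6}$.

**The set.** Let $S$ be the union of the cells meeting
$$\{\psi\le2L\}\ \cup\ \{\psi\le2\ln k,\ d>u_*\}.$$
Across a cell, $\sqrt\psi$ varies by at most $\sqrt2$ and $d$ by at most 1. So the left endpoint $\zeta$ of a chosen cell has either $\psi(\zeta)\le3L$, or both $\psi(\zeta)\le3\ln k$ and $d(\zeta)>u_*/2$.

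Rank all cells $1,2,\dots$ by increasing $d(\zeta)$, breaking ties in a fixed way. By (1), a cell's rank is at most $k(1+2d(\zeta))$. By Lemma 3(c), the expected sum of the chosen ranks is at most a constant times
$$k\sqrt L\cdot k\sqrt L+k\sqrt{\ln k}\cdot\frac{k\ln k}{u_*}\lesssim k^2L.\tag{13}$$

**The function.** Assign each summand independently and uniformly to one of two groups. This gives $P=P_1*P_2$. After opposite integer translations, both factors have first absolute moment $O(s)$. By (3), averaging over the split gives
$$\mathbb E|\hat P_l(\xi)|^2\le\prod_i(1-4\psi_i(\xi))\le e^{-4\psi(\xi)}\qquad(l=1,2).\tag{14}$$

Fix $J$, the split, and $u\in\{1,2,4,\dots,u_*\}$. A frequency with $d(\xi)\le u$ can be written as $\xi=a/J+2u\vartheta/s$, where $a$ is the integer nearest $J\xi$ and $|\vartheta|\le1$.

Draw $x\sim P_l$ and put $r=x\bmod J$. Write $2ux/s=g+y$ with $g\in\mathbb Z$ and $0\le y<1$. Draw $p\sim\mathrm{Poisson}(2\pi)$ and then $z\sim\mathrm{Bernoulli}(y^p)$. Define
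$$\phi(\xi)=e^{2\pi}\,z\,e(ra/J+g\vartheta)\,(\mathrm i\vartheta)^p.$$
The exponential series gives $\mathbb E[\phi(\xi)\mid x]=e(x\xi)$. So $\phi(\xi)$ has mean $\hat P_l(\xi)$ and modulus at most $e^{2\pi}$.

Let $F_{l,u}$ be the average of $\lceil k/u\rceil$ independent copies of $\phi$, drawn independently for each $(l,u)$. If $d(\xi)\le u_*$, put $F_0(\xi)=F_{1,u}(\xi)F_{2,u}(\xi)$ for the least $u\ge d(\xi)$. Otherwise put $F_0(\xi)=0$.

**The error.** When $d(\xi)\le u_*$, the two averages are independent and have variance $O(u/k)$. Given $J$ and the split, it follows that
$$\mathbb E|F_0-\hat P|^2\lesssim\frac uk\big(|\hat P_1|^2+|\hat P_2|^2\big)+\frac{u^2}{k^2}.$$
Here $u\le1+2d(\xi)$, which has mean $O(1+\sqrt{\psi(\xi)})$. By (1), only $O(mku)$ grid points use a given $u$. Now (14) and Lemma 3(c) give
$$\begin{aligned}
\mathbb E\,m\sum_{G\setminus S}|\hat P-F_0|^2
&\lesssim\frac mk\sum_{\psi>2L}(1+\sqrt\psi)e^{-4\psi}+\frac{m^2u_*^3}{k}+m\sum_{\psi>2\ln k}e^{-8\psi}\\
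&\lesssim m^2\big(\epsilon^4+k^{-1/2}+k^{-13}\big)\lesssim\epsilon^2.
\end{aligned}\tag{15}$$

**The count.** Given $J$, the function $F_{l,u}$ is determined by a multiset of $\lceil k/u\rceil$ tuples $(r,g,p,z)$. Sort them by $r$ and record the gaps between successive values of $r$. Encode each integer $t$ by a prefix-free word of length $O(\log(2+|t|))$.

The gaps sum to at most $k$, while $\mathbb E|g|\lesssim u$ and $\mathbb Ep=2\pi$. By concavity of the logarithm, the expected code length is $O((k/u)\log(2u))$. Summing over $l$ and $u$ shows that $F_0$ has expected description length $O(k)$.

By Markov's inequality, some outcome has description length $O(k)$ and meets the bounds (13) and (15) up to constants. Let the family consist of all pairs given by a modulus $J$, a code of length $O(k)$, and a set of ranks with sum at most $W=O(k^2L)$.

Such a set of ranks has at most $\sqrt{2W}$ elements. With $\gamma=W^{-1/2}$, the number of such sets is at most
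$$e^{\gamma W}\prod_{r\ge1}(1+e^{-\gamma r})\le e^{2\sqrt W}.$$
The family therefore has the claimed size. ∎

Now draw $N=\lceil k\sqrt L/\epsilon^2\rceil$ samples and form the estimator of Lemma 4 for every pair. For the pair supplied by Proposition 10, the error is likely $O(\epsilon)$. Turn each estimator into a distribution by normalizing the positive part of its real part. This preserves error $O(\epsilon)$.

Given a finite list $\mathcal H$ of distributions, the minimum distance estimate [14, Ch. 6] uses $O(\log(2|\mathcal H|)/\epsilon^2)$ fresh samples. It likely returns a member within $3\min_{H\in\mathcal H}d_{\rm TV}(H,P)+\epsilon$ of $P$. Here it costs $O(k\sqrt L/\epsilon^2)$ samples, which proves the upper bound. ∎

## 6. The lower bound in Theorem 2

Put $d=k-1$ and define
$$U=\frac{1+z+\dots+z^{d-1}}d,\qquad y=z^d+\frac U2,\qquad a_i=\frac14+\frac i{4n},\qquad Q_i=y+a_i,\qquad Q=\prod_{i=1}^nQ_i.$$
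For a polynomial $f$, let $|f|$ be $d$ times its largest absolute coefficient. Let $\|f\|_1$ be the sum of its absolute coefficients. Then $|fg|\le\|f\|_1|g|$ and $\|Q_i\|_1\le2$. If $\deg f<d$, then $\|f\|_1\le|f|$.

**Lemma 11.** If $h$ is real, $\deg h<nd$ and $|h|\le e^{-15n}$, then $Q+h$ is a product of $n$ polynomials of degree $d$ with nonnegative coefficients.

*Proof.* We first solve the linearized problem. Let $\deg f<nd$ and divide: $f=gy+r$ with $\deg r<d$. The coefficients of degree at least $d$ give $|g|\le|f|+|g|/2$. The other coefficients give $|r|\le|f|+|g|/2$. So $|g|,|r|\le2|f|$. Iterating,
$$f=\sum_{l<n}f_l\,y^l,\qquad\deg f_l<d,\qquad|f_l|\le2^n|f|.$$
Lagrange interpolation in $y$ at the points $-a_i$ gives
$$f=\sum_i(Tf)_i\prod_{j\ne i}Q_j,\qquad(Tf)_i=\frac{\sum_lf_l\,(-a_i)^l}{\prod_{j\ne i}(a_j-a_i)}.$$
The denominator has absolute value $(i-1)!\,(n-i)!/(4n)^{n-1}\ge(8e)^{-n}$. Thus $T$ is linear and $\max_i|(Tf)_i|\le e^{5n}|f|$.

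For $\Delta=(\Delta_1,\dots,\Delta_n)$ with $\deg\Delta_i<d$, let
$$\mathcal R(\Delta)=\sum_{|I|\ge2}\ \prod_{i\in I}\Delta_i\prod_{i\notin I}Q_i.$$
This has degree below $nd$. On the ball $\max_i|\Delta_i|\le e^{-9n}$, the map $\mathcal R$ has Lipschitz constant at most $n4^ne^{-9n}\le e^{-6n}$. Hence $\Delta\mapsto T(h-\mathcal R(\Delta))$ maps the ball into itself and is a contraction.

Its fixed point satisfies $\prod_i(Q_i+\Delta_i)=Q+h$. The coefficients of $Q_i$ below degree $d$ are at least $1/(2d)$, so all factors have nonnegative coefficients. ∎

The classical bound $\Omega(k/\epsilon^2)$ for a single summand settles the case of bounded $\min\{n,L\}$. The classes $\mathcal S_{n,k}$ increase with $n$. So we may replace $n$ by $\min\{n,\lfloor L/21\rfloor\}$ and assume that it is large. Put $D=d\sqrt n$. We must show $N^*\gtrsim D/\epsilon^2$.

Let $P_0$ have generating function $Q/Q(1)$. Let $P'$ have generating function $U\prod_{i\ge2}(Q_i/Q_i(1))$. Then $P_0\ge P'/4$ pointwise, and $P'$ is supported below $nd$.

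Each $Q_i/Q_i(1)$ contains $(1+z^d)/2$ as a mixture component of weight $1/4$. The coefficients of $U\cdot((1+z^d)/2)^t$ are at most $1/(d\sqrt{t+1})$. Averaging over $t\sim\mathrm{Bin}(n-1,1/4)$ and using $\mathbb E(t+1)^{-1}\le4/n$ gives $P'\le2/D$ pointwise.

The variance of $P'$ is at most $D^2/4$. So $P'$ puts mass at least $3/4$ on at most $3D$ integers. Those among them with mass below $1/(12D)$ carry at most $1/4$. Hence at least $D/4$ integers below $nd$ satisfy $P_0(x)\ge1/(48D)$.

Choose $r=\lfloor D/8\rfloor$ disjoint pairs of these integers. For $\eta\in\{\pm1\}^r$, obtain $P_\eta$ from $P_0$ by adding $5\epsilon\eta_l/r$ at the first point of pair $l$ and subtracting it at the second. Its generating function is $(Q+h)/Q(1)$, where $h(1)=0$ and
$$|h|\le80\cdot2^n\epsilon\le e^{-15n}.$$
Normalizing the factors from Lemma 11 shows that $P_\eta\in\mathcal S_{n,k}$.

The Gilbert–Varshamov bound gives at least $e^{r/8}$ sign vectors at pairwise Hamming distance at least $r/4$. The corresponding distributions are at pairwise total variation distance at least $2.5\epsilon$. Moreover,
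$$\mathrm{KL}(P_\eta\|P_0)\le\chi^2(P_\eta\|P_0)\le2r\,(5\epsilon/r)^2\cdot48D\lesssim\epsilon^2.$$
A learner with $N$ samples identifies a uniformly chosen one of these vectors with probability at least $2/3$. Fano's inequality gives $O(N\epsilon^2)+\ln2\ge r/12$. Thus $N\gtrsim D/\epsilon^2$, which completes the proof of Theorem 2. ∎
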